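\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\E}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\A}{\mathfrak A}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\glf}{\mathfrak{gl}^{\mathrm{fin}}_\infty}
\newcommand{\Dif}{\mathrm{Dif}}
\newcommand{\PDif}{\Psi\mathrm{Dif}}
\newcommand{\wa}{\widetilde a}
\newcommand{\wT}{\widetilde T}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator*{\Alt}{Alt}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem*{theorem}{Theorem}
\newtheorem*{propos}{Proposition}
\newtheorem*{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\theoremstyle{definition}
\newtheorem*{defin}{Definition}

\title[Lifting formulas on constant matrices]
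{Lifting formulas on constant matrices and the cohomology of the Lie
algebra of matrix differential operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Abstract}

We give a short proof of Shoikhet's theorem that the Lifting cocycles
freely generate the cohomology of the Lie algebra of finite matrices
over the differential operators in $n$ variables:
$$
H^\bullet(\glf(\Dif_n);\C)=
\wedge^\bullet(\Psi_{2n+1},\Psi_{2n+3},\Psi_{2n+5},\dots).
$$
On constant matrices, $\Psi_N$ turns out to be a nonzero multiple of the
classical cocycle $\Alt\tr(A_1\cdots A_N)$. The theorem follows from
this by comparing dimensions. The coefficients of the operators may be
polynomial, holomorphic or formal.

\section*{Introduction}

Feigin and Tsygan [FT] showed that $H^\bullet(\glf(\Dif_n);\C)$ is an
exterior algebra with one generator in each odd degree $N\ge 2n+1$.
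Their argument gives no formulas for the generators. Shoikhet
constructed explicit cocycles $\Psi_N$ in these degrees, the
\emph{Lifting formulas} ([Sh1], [Sh2]). He conjectured in [Sh2] that
they are generators, and this is the main theorem of [Sh3].

The difficulty is to see that $\Psi_N$ is not a coboundary. For $N=2n+1$
this was done in [Sh1]. For general $N$, the proof in [Sh3] develops a
holomorphic version of Gelfand--Fuks integration and integrates $\Psi_N$
over $\C P^n$ by a \v Cech construction. The result is a cocycle on
matrices of differential operators in the line bundle $\cO(\lambda)$.
Its value on a cycle of constant matrices is a polynomial in $\lambda$,
whose leading coefficient is shown to be nonzero. A Hopf algebra
argument then excludes relations among the $\Psi_N$.

\subsection{}
We keep from [Sh3] the idea of testing on constant matrices, but we
apply the test to $\Psi_N$ itself. Consider the first Lifting formula,
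for $n=1$:
$$
\Alt_{A,D}\Tr(D_1A_1\cdot D_2A_2\cdot A_3)+\Alt_A\Tr(Q_1A_1A_2A_3).
$$
Here $D_1,D_2$ are derivations which kill constants, and
$Q_1=x^{-1}\partial^{-1}+\dots$ has noncommutative residue~$1$. On
constant matrices the first term disappears, and the second becomes
$\Alt\tr(A_1A_2A_3)$. This is not a coboundary: it takes the value $6$
on the cycle $E_{12}\wedge E_{21}\wedge(E_{11}-E_{22})$.

The same thing happens for all $n$ and $N$. Put
$$
\xi_N(A_1,\dots,A_N)=\Alt_A\tr(A_1\cdots A_N).
$$
On constant matrices only the terms of $\Psi_N$ without derivations
survive, and each of them equals $-n!\,\xi_N$. The classes of the
$\xi_N$ satisfy no relations in $H^\bullet(\glf(\C);\C)$, so the classes
of the $\Psi_N$ satisfy none either. By the dimension count of [FT] they
generate. This one computation replaces the theory of integration, the
calculation on $\C P^n$ and the Hopf algebra argument. The two classical
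theorems which we quote (Subsection~2.1) are both used in [Sh3] as well,
and neither concerns the Lifting formulas.

It is asserted in the Introduction and in Subsection~4.3.7 of [Sh3] that
the Lifting formulas themselves vanish on cycles of constant matrices.
The example above shows that this is not so. The proof of the main
theorem of [Sh3] does not use that assertion.

That the ground field detects the cyclic homology of the Weyl algebra is
implicit in the known computation of the reduced cyclic homology of this
algebra; see [B, Section~6.4]. Our contribution is the evaluation of the
particular cochains $\Psi_N$. Other explicit generators, given by
integrals over configuration spaces, were found by Feigin, Felder and
Shoikhet [FFS] in Hochschild cohomology, and by Willwacher [W] and
Pflaum, Posthuma and Tang [PPT] in cyclic cohomology. The integration
procedure of [Sh3] was developed further by Ramadoss [R]. We do not use
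these results.

\subsection{Content of the paper}

\begin{description}
\item[Section 1] fixes the notation and defines the Lifting formulas.
\item[Section 2] computes their restriction to constant matrices and
proves the theorem for polynomial coefficients.
\item[Section 3] passes to holomorphic and formal coefficients by the
usual argument with the Euler field (cf.\ [Fu, Ch.~1, \S5]).
\item[Section 4] is a supplement, which proves that the Lifting formulas
are cocycles. In [Sh3] this fact is quoted from [Sh1] and [Sh2], and a
reader who does the same may omit the section. We include it because,
for general $n$, the proof in [Sh2] is written out only in the lowest
degree. We work with Quillen's calculus of algebra cochains [Q], applied
to a generalized cycle in the sense of [G].
\end{description}

\section{Lifting formulas ([Sh1], [Sh2])}

\subsection{}
Let $n\ge1$ and $\Dif_n=\F[\partial_1,\dots,\partial_n]$, where $\F$ is
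the ring of polynomials, of entire functions, or of formal power series
in $x_1,\dots,x_n$. For an algebra $B$ we put
$\glf(B)=\bigcup_r\gl_r(B)$. The elements of
$\glf(\C)\subset\glf(\Dif_n)$ are called \emph{constant matrices}. In
the holomorphic and formal cases cochains are, as usual, required to be
continuous (Subsection~3.1).

Taylor expansion at $0$ embeds $\Dif_n$ in the algebra $\PDif_n$ of
formal pseudodifferential operators $\sum f_\alpha\partial^\alpha$. Here
the coordinates of $\alpha\in\Z^n$ are bounded above, and
$f_\alpha\in\C[[x_1,\dots,x_n]][x_1^{-1},\dots,x_n^{-1}]$. The Lifting
formulas are built from the following standard data ([A], [KK],
[Sh1, \S1]).

The coefficient of
$x_1^{-1}\cdots x_n^{-1}\partial_1^{-1}\cdots\partial_n^{-1}$ is a trace
on $\PDif_n$, denoted by $\Res$. The derivations
$$
D_{2i-1}=\ad\ln\partial_i,\qquad D_{2i}=\ad\ln x_i\qquad(1\le i\le n)
$$
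satisfy $\Res\circ D_j=0$ and $[D_j,D_k]=\ad Q_{jk}$, where
$$
Q_{2i-1,2i}=-Q_{2i,2i-1}=Q_i:=
\sum_{m\ge1}\frac{(m-1)!}{m}\,x_i^{-m}\partial_i^{-m}
$$
and all other $Q_{jk}$ are zero. The $Q_i$ involve different variables,
so they commute and
\begin{equation}\label{res}
\Res(Q_1\cdots Q_n)=1.
\end{equation}

On matrices over $\PDif_n$ we put $\Tr=\Res\circ\tr$, apply $D_j$
entrywise, and regard $Q_{jk}$ as a scalar matrix. The symbol $\Alt_A$
denotes the signed sum over all permutations of the arguments $A_i$. The
symbol $\Alt_D$ denotes the signed sum over all permutations of the
indices $1,\dots,2n$ carried by the $D_j$ and the $Q_{jk}$. We do not
divide by factorials.

\subsection{The case $n=1$}
In one variable there is a separate formula, which is (3), (4) in [Sh3].
We distinguish it by a prime. For $s\ge1$,
\begin{multline}\label{one}
\Psi'_{2s+1}(A_1,\dots,A_{2s+1})=\Alt_A\Tr(Q_1A_1\cdots A_{2s+1})\\
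+\sum_{0\le b\le s/2}c_b\Alt_{A,D}
\Tr(D_1A_1\cdot A_2\cdots A_{2b+1}\cdot D_2A_{2b+2}\cdot
A_{2b+3}\cdots A_{2s+1}),
\end{multline}
where $c_b=1$ for $b<s/2$ and $c_b=1/2$ for $b=s/2$.

\subsection{The general case}
Let $s\ge1$ and $N=2n+2s-1$. Call a sequence $a=(a_1,\dots,a_{N+1})$ of
$2n$ ones and $2s$ zeros \emph{even} if $a_1=1$ and every maximal block
of zeros has even length. Let $p=p(a)$ be the number of ones before the
first zero. Deleting this zero gives a sequence
$\wa=(\wa_1,\dots,\wa_N)$, in which still $\wa_{p+1}=0$. Number the ones
of $\wa$ by $1,\dots,2n$ from left to right, and let $j(i)$ be the
number given to the one in position~$i$.

A \emph{marking} of $a$ is a set $t$, possibly empty, of disjoint pairs
$(i,i+1)$ with $\wa_i=\wa_{i+1}=1$. Positions are taken modulo $N$, so
the pair $(N,1)$ is allowed.

\begin{defin}
For an even sequence $a$ with a marking $t$, put
$$
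P_i=\begin{cases}
D_{j(i)}A_i&\text{if $\wa_i=1$ and $i$ lies in no pair of $t$,}\\
A_i\,Q_{j(i),j(i+1)}&\text{if $(i,i+1)\in t$,}\\
A_i&\text{otherwise.}
\end{cases}
$$
The Lifting formula of degree $N$ is
\begin{equation}\label{psi}
\Psi_N=\sum_{a,t}(-1)^{p(a)+1}\cO(a,t),\qquad
\cO(a,t)=2^{-|t|}\Alt_{A,D}\Tr(P_1\cdots P_N).
\end{equation}
\end{defin}

\begin{remark}
This is formula (8) of [Sh3], in whose notation $s_1=p+1$. (In the
definition of $\wa$ given there, $s_2$ has to be read as a minimum, so
that $\wa$ retains all $2n$ ones.) The factor $2^{-|t|}$ expresses the
convention that the two indices of one $Q_{jk}$ are not alternated with
each other.

For $s=1$, formula (6) of [Sh3] is $\sum_t\cO(a,t)$ for the single
sequence $a=(1,\dots,1,0,0)$. It differs from \eqref{psi} only by a
constant factor. Indeed, when $s=1$ there is one even sequence for each
$p=1,\dots,2n$. Rotating the product under the trace until the zero of
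$\wa$ comes last permutes the $2n+1$ arguments evenly, and permutes the
indices $1,\dots,2n$ with sign $(-1)^p$. So \eqref{psi} is $-2n$ times
that formula.
\end{remark}

\begin{theorem}[{[Sh1], [Sh2]}]
The cochains \eqref{one} and \eqref{psi} are cocycles on
$\glf(\PDif_n)$, and hence on $\glf(\Dif_n)$.
\end{theorem}

A proof, independent of Sections 2 and 3, is given in Section~4.

\section{Restriction to constant matrices}

\subsection{Two classical results}

\begin{theorem}
\emph{(1) ([Fu, Ch.~2, \S1])} The algebra $H^\bullet(\glf(\C);\C)$ is
the exterior algebra on the classes of $\xi_1,\xi_3,\xi_5,\dots$.

\emph{(2) ([FT])} For polynomial coefficients,
$H^\bullet(\glf(\Dif_n);\C)$ has, in each degree, the same dimension as
an exterior algebra with one generator in each of the degrees
$2n+1,2n+3,\dots$.
\end{theorem}

We recall why (2) holds; see [L] for the general theory. Let $V$ be the
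span of the $x_i$ and $\partial_i$. By the Koszul resolution, the
Hochschild homology of $\Dif_n$ is computed by
$\Dif_n\otimes\wedge^\bullet V$, with the differential given by
commutators with elements of $V$. These commutators act on symbols as
partial derivatives. So this complex is the polynomial de Rham complex
of $\C^{2n}$, with $k$-forms in degree $2n-k$, and its homology is $\C$,
placed in degree $2n$. Connes' exact sequence then gives
$HC_k(\Dif_n)=\C$ for $k=2n,2n+2,\dots$, and zero for other~$k$.
Finally, the Loday--Quillen--Tsygan theorem says that, for a unital
$\C$-algebra $B$, the homology of $\glf(B)$ is the free graded
commutative algebra on $HC_{\bullet-1}(B)$. Dualizing gives~(2).

\subsection{The computation}

\begin{propos}
On constant matrices, $\Psi'_{2s+1}=\xi_{2s+1}$ and
$$
\Psi_N=-2\cdot n!\binom{n+s-1}{s}\,\xi_N\qquad(N=2n+2s-1).
$$
\end{propos}

\begin{proof}
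Constant matrices are killed by the $D_j$ and commute with the $Q_{jk}$.
Together with \eqref{res}, this gives the first assertion.

In \eqref{psi}, only the terms in which $t$ pairs off all the $2n$ ones
survive. If $(N,1)\notin t$, the first $p$ ones are paired among
themselves. So $p$ is even, and the $Q$'s form the product
$Q_{12}Q_{34}\cdots Q_{2n-1,2n}$. If $(N,1)\in t$, then $p$ is odd, and
the product is $Q_{23}Q_{45}\cdots Q_{2n,1}$. The second product is
obtained from the first by a cycle of length $2n$ on the indices, which
is an odd permutation. Since
$$
2^{-n}\Alt_D\,Q_{12}Q_{34}\cdots Q_{2n-1,2n}=n!\,Q_1\cdots Q_n,
$$
formula \eqref{res} gives $\cO(a,t)=(-1)^p\,n!\,\xi_N$ in both cases.
Thus \emph{every surviving term of \eqref{psi} equals $-n!\,\xi_N$}.

To count these terms, restore the deleted zero. They then correspond to
the coverings of a circle of $N+1$ numbered points by $n$ dominoes $11$
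and $s$ dominoes $00$, in which the point $1$ lies under a domino $11$.
That domino has two possible positions, and the others can be arranged
in $\binom{n+s-1}{s}$ ways.
\end{proof}

\subsection{Main Theorem}

\begin{theorem}
For every $n\ge1$,
$$
H^\bullet(\glf(\Dif_n);\C)=
\wedge^\bullet(\Psi_{2n+1},\Psi_{2n+3},\Psi_{2n+5},\dots).
$$
Restriction to constant matrices maps this algebra isomorphically onto
the subalgebra $\wedge^\bullet(\xi_{2n+1},\xi_{2n+3},\dots)$ of
$H^\bullet(\glf(\C);\C)$. For $n=1$ the same holds with $\Psi'_N$ in
place of~$\Psi_N$.
\end{theorem}

\begin{proof}
Let the coefficients be polynomial; Lemma~3.2 reduces the other two
cases to this one. Let $\Lambda$ be the exterior algebra on symbols
$y_N$ of degrees $N=2n+1,2n+3,\dots$. Consider the homomorphisms of
graded algebras
$$
\Lambda\xrightarrow{\ y_N\mapsto[\Psi_N]\ }H^\bullet(\glf(\Dif_n);\C)
\xrightarrow{\ \text{restriction}\ }H^\bullet(\glf(\C);\C).
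$$
By Proposition~2.2 the composite sends $y_N$ to a nonzero multiple of
$[\xi_N]$. By Theorem~2.1(1) it is injective, with image
$\wedge^\bullet(\xi_{2n+1},\xi_{2n+3},\dots)$. Hence the first arrow is
injective. By Theorem~2.1(2) its source and target have the same finite
dimension in each degree, so it is bijective. The argument for $\Psi'_N$
is the same.
\end{proof}

\section{The holomorphic and formal cases}

\subsection{}
We give entire functions the seminorms $\sup_{|x|\le R}|f(x)|$, and
formal series the seminorms given by the absolute values of their
coefficients. A cochain on $\glf(\Dif_n)$ is \emph{continuous} if, for
all $r$ and $m$, it is continuous on $r\times r$ matrices of operators
of order at most~$m$.

The Lifting formulas are continuous. Indeed, when the orders of the
arguments are bounded, only finitely many terms of the series involved
contribute to the residue. So the value depends on finitely many Taylor
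coefficients of the arguments.

\subsection{}
Denote by $\Dif_n^{\mathrm{pol}}\subset\Dif_n$ the subalgebra of
operators with polynomial coefficients.

\begin{lemma}
Restriction is an algebra isomorphism from the continuous cohomology of
$\glf(\Dif_n)$ to the cohomology of $\glf(\Dif_n^{\mathrm{pol}})$.
\end{lemma}

\begin{proof}
First consider $\gl_r$ for a fixed $r$. The circle acts on
$\gl_r(\Dif_n)$ by the automorphisms
$$
\rho_\varphi\bigl(f(x)\partial^\beta\bigr)=
e^{-i|\beta|\varphi}f(e^{i\varphi}x)\,\partial^\beta .
$$
The generator of this action is $i\ad\E$, where
$\E=\sum_jx_j\partial_j\cdot\mathrm{Id}$. Let $\delta$ be the cochain
differential and $\iota_\E$ the contraction with $\E$. Cartan's formula
gives $\frac{d}{d\varphi}\rho_\varphi^*c=
-i(\delta\iota_\E+\iota_\E\delta)\rho_\varphi^*c$. Integrating by parts,
we get
$$
\frac1{2\pi}\int_0^{2\pi}\!\rho_\varphi^*c\,d\varphi-c=(\delta h+h\delta)c,
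\qquad
hc=\frac{1}{2\pi i}\int_0^{2\pi}\!(2\pi-\varphi)\,
\iota_\E\rho_\varphi^*c\,d\varphi .
$$
The integrals preserve continuity, because $\rho_\varphi$ preserves the
seminorms. They also make sense for all cochains on
$\gl_r(\Dif_n^{\mathrm{pol}})$, since the value of $\rho_\varphi^*c$ on
given polynomial arguments is a trigonometric polynomial in $\varphi$.
So each of the two complexes is quasi-isomorphic to its subcomplex of
circle-invariant cochains.

Restriction identifies these subcomplexes. It is injective because
polynomials are dense in $\F$. An invariant $k$-cochain on
$\gl_r(\Dif_n^{\mathrm{pol}})$ vanishes on matrix multiples of the
monomials $x^{\alpha_1}\partial^{\beta_1},\dots,
x^{\alpha_k}\partial^{\beta_k}$ unless $\sum|\alpha_l|=\sum|\beta_l|$.
On operators of order at most $m$ it therefore depends only on the
Taylor coefficients of degree at most $km$, and so it extends
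continuously.

This proves the assertion for each $\gl_r$. The complexes for $\glf$ are
the inverse limits over $r$, and the transition maps are surjective.
Such limits preserve quasi-isomorphisms, by Milnor's exact sequence.
\end{proof}

\section{The cocycle identity}

\subsection{}
Fix $r$, and let $\A$ be the algebra of $r\times r$ matrices over
$\PDif_n$. It is enough to prove Theorem~1.3 on~$\A$. Consider the
tensor product of superalgebras
$$
\Omega=\wedge^\bullet(\eps_1,\dots,\eps_{2n})\otimes
\prod_{k\ge0}\Hom(\wedge^k\A,\A).
$$
The $\eps_j$ are odd, and cochains are multiplied by the shuffle
product. Thus for $1$-cochains $f_1,\dots,f_k$ we have
$$
(f_1\cdots f_k)(A_1,\dots,A_k)=\Alt_Af_1(A_1)\cdots f_k(A_k).
$$

There are two anticommuting odd derivations of $\Omega$. One is the
differential $\delta$ of the Lie algebra $\A$, with the trivial action
on the values of cochains. The other is $\nabla=\sum_j\eps_jD_j$, where
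$D_j$ acts on the values. Let $\theta$ be the $1$-cochain $\theta(A)=A$,
and put
$$
Q=\tfrac12\sum_{j,k}\eps_j\eps_kQ_{jk}=\sum_i\eps_{2i-1}\eps_{2i}Q_i.
$$
Then, with brackets denoting supercommutators,
$$
\delta\theta=-\theta^2,\qquad\delta Q=0,\qquad
\nabla^2=[Q,\,\cdot\,],\qquad\nabla Q=0.
$$
The last identity holds because $D_jQ_i=0$ unless $j\in\{2i-1,2i\}$.

For $\omega\in\Omega$, let $\tau(\omega)$ be the scalar cochain obtained
by applying $\Tr$ to the coefficient of $\eps_1\cdots\eps_{2n}$. The map
$\tau$ vanishes on supercommutators and on the image of $\nabla$, and it
commutes with~$\delta$.

Introduce the even elements
$$
u=\nabla\theta,\qquad q=-\theta Q\theta,\qquad w=\theta^2
$$
and the odd derivation $d=\delta+[\theta,\,\cdot\,]$. We have
\begin{equation}\label{d}
\delta\tau=\tau d,\qquad d\theta=w,\qquad du=dq=dw=0.
\end{equation}
Indeed, $d\theta=-\theta^2+2\theta^2$ and $dw=w\theta-\theta w=0$. Next,
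$\delta u=\nabla(\theta^2)=-[\theta,u]$. Finally,
$d(\theta Q\theta)=wQ\theta-\theta[\theta,Q]\theta-\theta Qw=0$.

\subsection{}
Take a circle with $L=2n+2s$ numbered points. A \emph{tiling} $T$ is a
partition of these points into tiles labelled $u$, $q$ or $w$, with
exactly $s$ tiles~$w$. A tile $u$ covers one point, and a tile $q$ or
$w$ covers two neighbouring points. We write $\tau(T)$ for the value of
$\tau$ on the product of the tiles in cyclic order. Since the tiles are
even, the starting tile does not matter.

\begin{lemma}
The sum of $\tau(T)$ over the tilings in which the point $1$ is not
covered by a tile $w$ is zero.
\end{lemma}

\begin{proof}
Let $Z$ be the sum over all tilings. By rotation, the sum in the Lemma
does not change if $1$ is replaced by another point. In every tiling
exactly $2n$ points are not covered by tiles $w$. So the sum in the
Lemma equals $\frac{2n}{L}Z$, and it suffices to show that $Z=0$.

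Put $R=1-Q$ and
$$
M=1-u-q-w=1-u-\theta R\theta,\qquad G=M^{-1}=\sum_{m\ge0}(u+q+w)^m.
$$
The series is finite in each cochain degree. The cochain $Z$ is the
component of degree $L$ of $\tau\bigl((u+2q+2w)G\bigr)$. Here the first
factor records the tile covering the point $1$, and the coefficient $2$
counts the two positions of a tile $q$ or~$w$. A word of cochain degree
$L$ has degree $2n$ in the $\eps_j$ exactly when it contains $s$
letters~$w$.

Since $\nabla R=0$ and $\nabla u=[Q,\theta]=\theta R-R\theta$, we have
$$
\nabla M=R\theta-\theta R-uR\theta+\theta Ru=MR\theta-\theta RM.
$$
Hence $\nabla G=-G(\nabla M)G=G\theta R-R\theta G$, and
$$
0=\tau\nabla(\theta G)
=\tau\bigl(uG+\theta R\theta G-\theta G\cdot\theta R\bigr)
=\tau\bigl((u+2\theta R\theta)G\bigr).
$$
As $\theta R\theta=q+w$, this gives $Z=0$.
\end{proof}

\subsection{Proof of Theorem 1.3}
The pairs $(a,t)$ in \eqref{psi} correspond bijectively to the tilings
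$T$ of Lemma~4.2. Namely, in the sequence $a$ the unpaired ones become
tiles $u$, the marked pairs become tiles $q$, and the blocks of zeros
are cut into tiles~$w$. Let $\wT$ be the product of the tiles, starting
from the one which covers the point $1$, with the first $w$ replaced
by~$\theta$. We claim that
\begin{equation}\label{sign}
\tau(\wT)=(-1)^{n+p}\,\cO(a,t).
\end{equation}

To see this, substitute
$$
u=\sum_j\eps_jD_j\theta,\qquad
q=\tfrac12\sum_{j,k}(\eps_j\theta Q_{jk})(\eps_k\theta).
$$
If $(N,1)\in t$, move the initial even factor $\eps_j\theta Q_{jk}$ to
the end of the product. We obtain the $1$-cochains $P_1,\dots,P_N$ of
Subsection~1.3, with an $\eps$ in front of each $P_i$ for which
$\wa_i=1$. Now move all the $\eps$'s to the left, keeping their order.
The $l$-th of them passes $l-1$ cochains standing at ones. It passes an
odd number of cochains standing at zeros if $l>p$, and none otherwise.
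The total sign is $(-1)^{n(2n-1)+2n-p}=(-1)^{n+p}$. Taking the
coefficient of $\eps_1\cdots\eps_{2n}$ produces $\Alt_D$, which proves
\eqref{sign}.

Therefore $\Psi_N=(-1)^{n+1}\sum_T\tau(\wT)$. By \eqref{d} we have
$\delta\tau(\wT)=\tau(T)$, so $\delta\Psi_N=0$ by Lemma~4.2.

For $n=1$ the same substitution turns \eqref{one} into
$$
\Psi'_{2s+1}=-\tau\Bigl(qw^{s-1}\theta+
\sum_{0\le b\le s/2}c_b\,uw^buw^{s-1-b}\theta\Bigr).
$$
Using \eqref{d} and the equality
$\tau(uw^buw^{s-b})=\tau(uw^{s-b}uw^b)$, we get
$$
\delta\Psi'_{2s+1}=
-\tfrac12\,\tau\Bigl(2qw^s+\sum_{b=0}^suw^buw^{s-b}\Bigr).
$$
This is $-\frac12$ times the sum in Lemma~4.2, so it vanishes too.\qed

\begin{thebibliography}{PPT}

\bibitem[A]{A} Adler M., \emph{On a trace functional for formal
pseudo-differential operators and the symplectic structure of the
Korteweg--de Vries type equations}, Invent.\ Math.\ 50 (1979), 219--248.

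\bibitem[B]{B} Brodzki J., \emph{An introduction to K-theory and cyclic
cohomology}, arXiv:funct-an/9606001.

\bibitem[FFS]{FFS} Feigin B., Felder G., Shoikhet B., \emph{Hochschild
cohomology of the Weyl algebra and traces in deformation quantization},
Duke Math.\ J.\ 127 (2005), 487--517.

\bibitem[FT]{FT} Feigin B.L., Tsygan B.L., \emph{Cohomology of Lie
algebras of generalized Jacobi matrices} (in Russian), Funkts.\ Anal.\
Prilozh.\ 17(2) (1983), 86--87.

\bibitem[Fu]{Fu} Fuks D.B., \emph{Cohomology of Infinite-Dimensional Lie
Algebras}, Consultants Bureau, New York, 1986.

\bibitem[G]{G} Gorokhovsky A., \emph{Characters of cycles, equivariant
characteristic classes and Fredholm modules}, arXiv:math/9806156.

\bibitem[KK]{KK} Kravchenko O.S., Khesin B.A., \emph{A central extension
of the algebra of pseudodifferential symbols} (in Russian), Funkts.\
Anal.\ Prilozh.\ 25(2) (1991), 83--85.

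\bibitem[L]{L} Loday J.-L., \emph{Cyclic Homology}, 2nd ed., Grundlehren
Math.\ Wiss.\ 301, Springer, 1998.

\bibitem[PPT]{PPT} Pflaum M., Posthuma H., Tang X., \emph{Cyclic
cocycles on deformation quantizations and higher index theorems},
arXiv:0805.1411.

\bibitem[Q]{Q} Quillen D., \emph{Algebra cochains and cyclic
cohomology}, Publ.\ Math.\ IH\'ES 68 (1988), 139--174.

\bibitem[R]{R} Ramadoss A.C., \emph{Integration of cocycles and
Lefschetz number formulae for differential operators}, SIGMA 7 (2011),
010.

\bibitem[Sh1]{Sh1} Shoikhet B., \emph{Cohomology of the Lie algebras of
differential operators: lifting formulas}, Amer.\ Math.\ Soc.\ Transl.\
(2) 185 (1998); arXiv:q-alg/9712007.

\bibitem[Sh2]{Sh2} Shoikhet B., \emph{Lifting formulas II},
arXiv:math/9801116.

\bibitem[Sh3]{Sh3} Shoikhet B., \emph{Integration of the Lifting
formulas and the cyclic homology of the algebras of differential
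operators}, Geom.\ Funct.\ Anal.\ 11 (2001), 1096--1124. All references
in the text are to the version of September 1998, arXiv:math/9809037.

\bibitem[W]{W} Willwacher T., \emph{Cyclic cohomology of the Weyl
algebra}, J.~Algebra (2015); arXiv:0804.2812.

\end{thebibliography}
\end{document}
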